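\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Dgen}{\mathcal{D}^{gen}(\C)}
\newcommand{\Dbar}{\overline{\mathcal{D}}{}^{gen}(\C)}
\newcommand{\ch}{\mathscr{C}}
\newcommand{\sd}{\mathscr{S}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\rt}{\widetilde{r}}

\begin{document}

\title{A short proof of the coproduct formula for motivic dissection polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dupont expressed the motivic coproduct of a dissection polylogarithm as a signed sum over the sets of chords of its diagram. We give a short proof of this formula. Faces and residues provide dual bases of the weight-graded pieces of the underlying cohomology group, so that no presentation of these pieces is needed. The signs disappear once the chords are allowed to point in arbitrary directions.
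\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dissection polylogarithms and the motivic coproduct}

The Galois theory of mixed Tate periods is governed by the Hopf algebra $\HH$ of framed mixed Hodge--Tate structures. Its coproduct is easy to define, but making it explicit on a given family of integrals takes work. Goncharov \cite{goncharov} did this for iterated integrals on the punctured line.

Dupont \cite{dupont} extended the generic case of Goncharov's formula to a larger family. Its members are indexed by \emph{dissection diagrams}: non-crossing spanning trees in a rooted polygon, whose chords are directed towards the root, with a complex number attached to each chord and each side. The chords of such a diagram $D$ give the poles of a differential form, and the sides give the faces of a simplex. The resulting integral is a period of a relative cohomology group $H(D)$, and it has a motivic version $I^\HH(D)\in\HH$.

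\subsection{Main results of this article}

A set $C$ of chords of $D$ determines a product of diagrams $q_C(D)$, in which $C$ is contracted, and a diagram $r_C(D)$, in which only $C$ is kept. In forming the latter, a certain number $k_C(D)$ of chords must be flipped. Let $\Dgen$ be the polynomial algebra on generic dissection diagrams, and let $\Dbar$ be its quotient by translations of the decorations. All definitions are recalled below. We give a new proof of the following result, which is \cite[Theorem 1.1]{dupont}.

\begin{thm}[see Theorem \ref{main}]\label{intro}
For every generic decorated dissection diagram $D$, with set of chords $\ch$,
\begin{equation}\label{formula}
\Delta(I^\HH(D))=\sum_{C\subset\ch}(-1)^{k_C(D)}\,I^\HH(q_C(D))\otimes I^\HH(r_C(D)).
\end{equation}
Thus the morphism of graded algebras $I^\HH:\Dgen\to\HH$ commutes with the coproducts. It induces a morphism of graded Hopf algebras $\Dbar\to\HH$.
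\end{thm}

In \cite{dupont} the algebra $\Dgen$ is itself called a Hopf algebra. With the conventions used there, its coproduct turns out to be coassociative only up to translation (Remark \ref{counter}). This is the only reason for introducing the quotient. The first two assertions are proved with those conventions unchanged.

Dupont's proof starts from a presentation of $\gr^WH(D)$, obtained from a spectral sequence and the Brieskorn--Orlik--Solomon theorem, and computes five kinds of morphisms in this presentation. A basis is then extracted by checking a compatibility between signs \cite[Appendix B]{dupont}. Finally, a product of four signatures is identified with $(-1)^{k_C(D)}$, by classifying the flipped chords and finding the cycles of a permutation \cite[Appendices A and C]{dupont}. We replace all of these steps by two observations.
\begin{enumerate}
\item The sets of $k$ chords give $\binom nk$ vectors in $\gr^W_{2k}H(D)$, by means of faces, and as many linear forms, by means of residues. The two families are biorthogonal. The residue exact sequence bounds the dimension by $\binom nk$, so they are dual bases.
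\item The differential form can be written with a numerator that involves only the sides and a denominator that involves only the chords. It then makes sense for chords with arbitrary directions, needs no ordering of the chords, and changes sign when a chord is flipped. In this generality the formula has no signs, and we never need to know which chords are flipped.
\end{enumerate}

\subsection{Organization of the article}

Section \ref{seccomb} describes the diagrams and their Hopf algebra. Section \ref{seccoh} lists the standard facts on relative cohomology that we use and draws two consequences. We apply them to diagrams in \S\ref{secdiss} and prove Theorem \ref{intro} in \S\ref{secmain}. No result of \cite{dupont} is used.

\subsection{Conventions and notation}

\begin{enumerate}
\item \textit{(Coefficients)} Algebras, cohomology groups and Hodge structures are over $\Q$. A Tate twist shifts the filtrations and leaves the underlying vector space unchanged.
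\item \textit{(Ordered sets)} For $F=\{e_1<\cdots<e_m\}$ we put $x_F=x_{e_1}\cdots x_{e_m}$ and $dx_F=dx_{e_1}\wedge\cdots\wedge dx_{e_m}$. For operators we likewise put $\delta_F=\delta_{e_1}\circ\cdots\circ\delta_{e_m}$ and $\Res_F=\Res_{e_1}\circ\cdots\circ\Res_{e_m}$.
\end{enumerate}

\subsection{Connections with other articles}

The only earlier proof that we know is Dupont's \cite{dupont,thesis}. Mammez \cite{mammez} has since studied the undecorated Hopf algebra. We keep one central idea from \cite{dupont}: a residue morphism produces the left factor of \eqref{formula} and a face morphism produces the right one. This shape of coproduct goes back to the work of Beilinson, Varchenko, Goncharov and Schechtman on pairs of simplices \cite{bvgs}. Pairing integrands with residues to get dual bases is familiar from the coaction on one-loop Feynman integrals \cite{abdg}, which Mounoud \cite{mounoud} has treated motivically. Decorations up to translation are known in graph theory as switching classes of gain graphs \cite{zaslavsky}.

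\section{The Hopf algebra of dissection diagrams}\label{seccomb}

\subsection{Decorated graphs}\label{graphs}

Let $\Gamma$ be a directed graph with vertex set $V$ and edge set $E$, the edge $e$ going from $e^-$ to $e^+$. To a \emph{decoration} $a\in\C^E$ we attach the affine subspace $X\subset\C^E$ parametrized by
\begin{equation}\label{xe}
x_e=t_{e^-}-t_{e^+}-a_e\qquad(t\in\C^V).
\end{equation}
Two decorations are \emph{translates} of each other if they give the same $X$. We use three operations.
\begin{itemize}
\item \emph{Flipping} $e$ reverses its direction and negates $a_e$. On $X$, it negates $x_e$.
\item \emph{Deleting} $e$ forgets $a_e$. On $X$, it forgets $x_e$.
\item \emph{Contracting} an edge $e$ which is not a loop substitutes $t_{e^+}+a_e$ for $t_{e^-}$ in \eqref{xe}. This is the rule of \cite[\S2.4.1]{dupont}. It replaces $X$ by $X\cap\{x_e=0\}$.
\end{itemize}
Their effect on $X$ shows that, up to translation, these operations are well defined and commute. If $\Gamma$ consists of two graphs glued at one vertex, then $X$ is the product of their two spaces, since a constant may be added to $t$ on either graph.

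The decoration is \emph{generic} if its signed sum along every simple cycle is non-zero. The signed sum of the $x_e$ along a cycle is the opposite of that of the $a_e$, while the $x_e$ can be prescribed freely on a forest. So genericity means that $\{e: x_e=0\}$ is a forest for every $x\in X$. This condition is preserved by the three operations.

\subsection{Diagrams and their operations}

Mark vertices $0,1,\ldots,n$ clockwise on the boundary of a disc, and call $0$ the \emph{root}. The \emph{sides} are the boundary arcs $s_j:j\to j+1$, indices being read modulo $n+1$. They form the ordered set $\sd=\{s_0<\cdots<s_n\}$. We put $\sd^+=\sd\setminus\{s_0\}$.

\begin{defi}
A \emph{directed diagram} $D$ of degree $n$ consists of a set $\ch$ of $n$ non-crossing directed chords forming a spanning tree, together with a decoration of the graph $\Gamma$ whose edge set is $\ch\sqcup\sd$. It is a (decorated) \emph{dissection diagram} if all the chords point towards the root.
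\end{defi}

Let $C\subset\ch$ have $k$ elements, and put $\overline C=\ch\setminus C$. The chords of $C$ cut the disc into $k+1$ faces. Since $C$ contains no cycle, each face $\alpha$ is bordered by a non-empty set $\sd(\alpha)$ of sides. Put
$$S_C=S_C(D)=\bigsqcup_\alpha\bigl(\sd(\alpha)\setminus\{\min\sd(\alpha)\}\bigr)\subset\sd^+.$$
This set has $n-k$ elements. It is denoted by $\sd_C^+$ in \cite{dupont}.

\begin{lem}\label{minors}
Let $D$ be a directed diagram and let $C\subset\ch$.
\begin{enumerate}
\item The graph $\Gamma/C$ is obtained, by successive gluings at one vertex, from directed diagrams $q_C^\alpha(D)$ indexed by the faces. The ordered set of sides of $q_C^\alpha(D)$ is $\sd(\alpha)$. If $D$ is a dissection diagram, so is $q_C^\alpha(D)$.
\item The set $C\cup S_C$ is a spanning tree of $\Gamma$, and $(\Gamma\setminus\overline C)/S_C$ is a directed diagram $\rt_C(D)$, with chords $C$ and sides $\sd\setminus S_C$.
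\end{enumerate}
\end{lem}

\begin{proof}
(1) Contracting one chord pinches the disc into two discs with one common vertex $p$. The other chords form a spanning tree of the union, hence a spanning tree in each disc. Root each disc at the tail of its least side. This is the old root for the disc containing $s_0$, and $p$ for the other one. Paths from the second disc to the old root pass through $p$, so chords that pointed towards the root still do. Now repeat with the remaining chords of $C$.

(2) The ends of the side $\min\sd(\alpha)$ are joined by the rest of the boundary of $\alpha$, which lies in $C\cup S_C$. So $C\cup S_C$ connects all the vertices. Having $n$ edges, it is a spanning tree. Hence $C$ becomes a non-crossing spanning tree when the arcs of $S_C$ are shrunk to points.
\end{proof}

We write $q_C(D)$ for the formal product $\prod_\alpha q_C^\alpha(D)$. We let $k_C(D)$ be the number of chords of $\rt_C(D)$ that point away from the root, and $r_C(D)$ the dissection diagram obtained by flipping them.

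\subsection{The Hopf algebra}

Let $\Dgen$ be the graded polynomial algebra on the generic dissection diagrams of positive degree. Diagrams of degree $0$ are read as $1$. The coproduct is the algebra morphism given by
$$\Delta(D)=\sum_{C\subset\ch}(-1)^{k_C(D)}q_C(D)\otimes r_C(D).$$
It descends to the quotient $\Dbar$ in which translates are identified. The rest of this section is not needed for the proof of \eqref{formula}.

\begin{prop}\label{hopf}
The algebra $\Dbar$ is a graded connected Hopf algebra.
\end{prop}

\begin{proof}
View generic directed diagrams as elements of $\Dbar$, by declaring that a flip is multiplication by $-1$. Then $\Delta(D)=\sum_C q_C(D)\otimes\rt_C(D)$ for dissection diagrams. The same formula follows for directed diagrams, because each chord occurs exactly once in each term. The coproduct is graded, and its extreme terms are $D\otimes1$ and $1\otimes D$, so it suffices to prove coassociativity.

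Both iterated coproducts of $D$ are sums over pairs $C\subset C'\subset\ch$. Let $\alpha$ be a face of $C$ and let $C'_\alpha$ be the set of chords of $C'$ inside $\alpha$. The faces of $C'_\alpha$ in $q_C^\alpha(D)$ are the faces of $C'$ inside $\alpha$, with the same sides. In $\rt_{C'}(D)$ each of these faces keeps its least side, so $\alpha$ also keeps its least side. These two remarks give
$$\bigsqcup_\alpha S_{C'_\alpha}(q_C^\alpha(D))=S_{C'}(D),\qquad S_{C'}(D)\sqcup S_C(\rt_{C'}(D))=S_C(D).$$
As deletions and contractions commute, the term indexed by $(C,C')$ in either sum is
$$\Gamma/C'\ \otimes\ (\Gamma\setminus\overline{C'})/(C\cup S_{C'})\ \otimes\ (\Gamma\setminus\overline C)/S_C.$$
Here the first two graphs are read as products over the faces of $C'$ and of $C$ respectively, and the sides always keep their order.
\end{proof}

\begin{rem}\label{counter}
Coassociativity fails in $\Dgen$ itself. Take $n=3$, with chords $c_i:i\to i-1$ decorated by $a_i$ and sides $s_j$ decorated by $b_j$, the seven numbers being linearly independent over $\Q$. For $C=\{c_2\}$ and $C'=\{c_2,c_3\}$ the middle factor has degree $1$. The decorations of its first side, chord and second side are
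$$(b_0-a_2,\ b_3-a_3,\ b_2+b_3)\qquad\text{and}\qquad(b_0,\ b_3-a_3-a_2,\ b_2+b_3-a_2)$$
in $(\id\otimes\Delta)\Delta(D)$ and $(\Delta\otimes\id)\Delta(D)$ respectively. These are distinct translates. No other term can compensate, because the $a_i$ that occur in the cycle sums of the last two factors determine $(C,C')$.
\end{rem}

\section{Bi-arrangements and relative cohomology}\label{seccoh}

\subsection{Residues and coboundaries}\label{standard}

Let $X$ be a complex affine space with a finite family of affine functions $(x_e)_{e\in E}$. For $F\subset E$ put $X_F=\{x_e=0\text{ for all }e\in F\}$, and assume that every $X_F$ is empty or has codimension $|F|$. Each non-empty $X_F$, with the remaining functions, satisfies the same assumption. For disjoint sets $A,B\subset E$ put
$$H^i(X;A,B)=H^i(X\setminus L,\,M\setminus L),\qquad L=\bigcup_{c\in A}X_c,\quad M=\bigcup_{s\in B}X_s.$$
We omit $i$ when it is the dimension of the space. These groups carry mixed Hodge structures with non-negative weights \cite{hodge3}. We use the following standard morphisms of mixed Hodge structures:
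\begin{itemize}
\item the restriction maps, which enlarge $A$, and the K\"unneth isomorphism;
\item for $s\in B$, the coboundary $\delta_s:H^{i-1}(X_s;A,B\setminus s)\to H^i(X;A,B)$;
\item for $c\in A$, the maps of the residue long exact sequence
\begin{equation}\label{gysin}
\cdots\to H^i(X;A\setminus c,B)\to H^i(X;A,B)\xrightarrow{\Res_c}H^{i-1}(X_c;A\setminus c,B)(-1)\to\cdots.
\end{equation}
\end{itemize}
They are the Hodge realizations \cite{huber} of the morphisms of motives collected in \cite[Appendix A]{df}; for \eqref{gysin}, see \cite[Proposition A.18]{df}.

We fix their signs by means of the usual de Rham description. The space $H^\bullet(X;A,B)\otimes\C$ is the cohomology of the complex of holomorphic forms on $X\setminus L$ that have logarithmic poles along $L$ and pull back to zero on $X_s$ for all $s\in B$. (As $X$ is Stein, this is \cite[3.1.8]{hodge2} for $B=\varnothing$. The general case follows by induction on $|B|$, from the exact sequence of restriction to $X_s$.) In particular the groups vanish for $i>\dim X$. The K\"unneth map is the exterior product, and
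$$\delta_s[\eta]=[d\widetilde\eta],\qquad \Res_c\Bigl(\xi\wedge\frac{dx_c}{2\pi i\,x_c}+\xi'\Bigr)=\xi|_{X_c}.$$
Here $\widetilde\eta$ is an extension of $\eta$ in the complex for $(X;A,B\setminus s)$, and $\xi,\xi'$ have no pole along $X_c$. Since $dx_c$ is written on the right, $\Res_c$ commutes with $d$. It also commutes with pull-back to $X_s$. Hence \emph{residues commute with coboundaries}, with no sign.

\begin{lem}\label{bound}
The group $H(X;A,B)$ is a successive extension of subquotients of the groups $H(X_C;\varnothing,B)(-|C|)$, one for each $C\subset A$. Moreover, restriction identifies $\gr_0^WH(X;\varnothing,B)$ with $\gr_0^WH(X;A,B)$.
\end{lem}

\begin{proof}
Both assertions follow from \eqref{gysin} by induction on $|A|$. For the second, note that the twisted terms have weights at least $2$.
\end{proof}

\subsection{Products of simplices}

Suppose that $B$ is partitioned into blocks $B_\alpha$, each with one marked element, and let $B^+$ be the set of unmarked elements. We call $(X,B)$ a \emph{product of simplices} if $(x_s)_{s\in B^+}$ is a system of coordinates on $X$ and each sum $\lambda_\alpha=\sum_{s\in B_\alpha}x_s$ is a non-zero constant. In this case we put $u_s=x_s/\lambda_\alpha$ for $s\in B_\alpha$, and
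$$P=\{u_s\in\mathbb{R}_{\geq0}\text{ for all }s\in B\}\subset X.$$
Given an order on $B^+$, we orient the polytope $P$ by $\bigwedge_{s\in B^+}(-du_s)$. For $S\subset B^+$, the pair $(X_S,B\setminus S)$ is again a product of simplices, and its polytope $P\cap X_S$ is oriented by the same rule.

\begin{lem}\label{stokes}
Let $(X,B)$ be a product of simplices.
\begin{enumerate}
\item If $S$ is an initial segment of $B^+$, then $\int_P\delta_S\eta=\int_{P\cap X_S}\eta$ for all $\eta\in H(X_S;\varnothing,B\setminus S)$.
\item Integration over $P$ is an isomorphism $H(X;\varnothing,B)\cong\Q(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction we may take $S=\{s\}$. The form $\widetilde\eta$ vanishes on all facets of $P$ other than $P\cap X_s$. This facet has the boundary orientation, because the first coordinate $-u_s$ increases outwards. Apply Stokes' theorem.

(2) Replace each $u_s$ by $\max(\mathrm{Re}\,u_s,0)$ and rescale each block to have sum $1$. This retracts $X$ onto $P$, and the straight-line homotopy to the identity preserves every $X_s$. So $H(X;\varnothing,B)$ is the top cohomology of $(P,\partial P)$, which has dimension $1$. By (1), integration is inverse to the morphism $\delta_{B^+}:\Q(0)\to H(X;\varnothing,B)$.
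\end{proof}

\section{Dissection polylogarithms}\label{secdiss}

From now on $D$ is a generic \emph{directed} diagram of degree $n$, and $X=X(D)$ is its affine space \eqref{xe}.

\subsection{The bi-arrangement of a diagram}

Setting $t_0=0$ makes $t_1,\ldots,t_n$ coordinates on $X$. If $F$ is a spanning tree of $\Gamma$, summing along the paths to the root shows that
\begin{equation}\label{tree}
(dx_e)_{e\in F}\text{ is a basis of the lattice }\mathbb{Z}\,dt_1\oplus\cdots\oplus\mathbb{Z}\,dt_n.
\end{equation}
Hence $X_F$ has codimension $|F|$ for every forest $F$. For all other $F$ it is empty, by genericity. So \S\ref{seccoh} applies, and we define
$$H(D)=H(X;\ch,\sd).$$
By \S\ref{graphs} and Lemma \ref{minors}, the diagrams $q_C^\alpha(D)$ and $\rt_C(D)$ are generic, and we have identifications
\begin{equation}\label{strata}
X_C=\prod_\alpha X(q_C^\alpha(D)),\qquad X_{S_C}=X(\rt_C(D))
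\end{equation}
that respect the functions $x_e$. In the second one, nothing is lost by forgetting the coordinates indexed by $\overline C$, since $C\cup S_C$ is a spanning tree.

The sides form a cycle, so $\sum_{s\in\sd}x_s$ is a non-zero constant, and $\sd^+$ is a spanning tree. Thus $(X,\sd)$ is a product of simplices with a single block, marked at $s_0$. We write $\sigma(D)$ for its oriented simplex. By \eqref{strata}, $(X_C,\sd)$ is a product of simplices with blocks $\sd(\alpha)$, unmarked set $S_C$ and polytope $\prod_\alpha\sigma(q_C^\alpha(D))$. Lemmas \ref{bound} and \ref{stokes}(2) therefore give the following.

\begin{prop}\label{dimension}
The structure $H(D)$ is mixed Hodge--Tate, with weights between $0$ and $2n$, and
$$\dim\gr_{2k}^WH(D)\leq\binom nk,\qquad \gr_0^WH(D)=H(X;\varnothing,\sd).$$
\end{prop}

\subsection{The form and the simplex}

We set
$$\omega(D)=\frac1{(2\pi i)^n}\frac{dx_{\sd^+}}{x_\ch}=\frac1{(2\pi i)^n}\frac{dt_1\wedge\cdots\wedge dt_n}{\prod_{c\in\ch}x_c}.$$
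A dissection polylogarithm is an integral of this form over a singular simplex that avoids the poles and has its facets on the hyperplanes $X_s$, $s\in\sd$.

Having top degree, $\omega(D)$ defines a class in $H(D)\otimes\C$. Let $v(D)$ be its image in $\gr^W_{2n}H(D)\otimes\C$. By \eqref{tree}, the morphism $\Res_\ch:H(D)\to\Q(-n)$ sends $\omega(D)$ to $\pm1$. By Proposition \ref{dimension} it is thus an isomorphism on $\gr_{2n}^W$, so $v(D)$ is rational. Finally, let $\varphi(D)\in(\gr_0^WH(D))^\vee$ be integration over $\sigma(D)$.

\begin{rem}
For a dissection diagram, these are the objects of \cite[\S5.2]{dupont}. The hyperplanes and the form are the same. The linear form is normalized there to take the value $1$ on the class of the vertex $X_{\sd^+}$, and indeed $\varphi(D)(\delta_{\sd^+}1)=1$ by Lemma \ref{stokes}. The opposite sign convention for coboundaries would multiply $\varphi(D)$ by $(-1)^n$. This has no effect on \eqref{formula}, which is homogeneous.
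\end{rem}

\section{Motivic dissection polylogarithms and their coproduct}\label{secmain}

\subsection{Framed structures}

We recall the description of $\HH$ from \cite[\S8]{goncharov}. Its elements of degree $n$ are classes of triples $(H,v,\varphi)$, where $H$ is a mixed Hodge--Tate structure, $v\in\gr_{2n}^WH$ and $\varphi\in(\gr_0^WH)^\vee$. The class is bilinear in $(v,\varphi)$, and every morphism $f:H\to H'$ gives the relation
\begin{equation}\label{relation}
(H,v,\varphi'\circ f)=(H',f(v),\varphi').
\end{equation}
The product is the tensor product. If $(b_j)$ is a basis of $\gr^W_{2k}H$ and $(\beta_j)$ is the dual basis, the component of bidegree $(n-k,k)$ of the coproduct is
\begin{equation}\label{abstract}
\Delta_{n-k,k}(H,v,\varphi)=\sum_j(H(k),v,\beta_j)\otimes(H,b_j,\varphi).
\end{equation}

\begin{defi}
The \emph{motivic dissection polylogarithm} of a generic directed diagram is $I^\HH(D)=(H(D),v(D),\varphi(D))$. We extend $I^\HH$ multiplicatively to products of diagrams.
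\end{defi}

This element equals $1$ in degree $0$. It depends on the decoration only through $X$, so it is invariant under translation. Flipping a chord $c$ replaces $x_c$ by $-x_c$, which negates $\omega(D)$ and changes neither the hyperplanes nor the simplex. Therefore
\begin{equation}\label{flip}
I^\HH(\rt_C(D))=(-1)^{k_C(D)}I^\HH(r_C(D)).
\end{equation}

\subsection{The computation of the coproduct}

\begin{thm}\label{main}
For every generic directed diagram $D$,
$$\Delta(I^\HH(D))=\sum_{C\subset\ch}I^\HH(q_C(D))\otimes I^\HH(\rt_C(D)).$$
\end{thm}

Together with \eqref{flip} and Proposition \ref{hopf}, this proves Theorem \ref{intro}.

\begin{proof}
Fix a set $C$ of $k$ chords, in any order. Put $S=S_C$, $T=\sd^+\setminus S$, $q^\alpha=q_C^\alpha(D)$ and $r=\rt_C(D)$. Order the faces arbitrarily, and list $S$ face by face, keeping the order of the sides within each face. By \eqref{strata} and the K\"unneth isomorphism in top degree,
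$$H(r)=H(X_S;C,\sd\setminus S),\qquad H(q):=H(X_C;\overline C,\sd)=\bigotimes_\alpha H(q^\alpha).$$
Thus $I^\HH(q_C(D))=(H(q),v(q),\varphi(q))$, where $v(q)$ is the class of $(2\pi i)^{k-n}dx_S/x_{\overline C}$ and $\varphi(q)$ is integration over $\prod_\alpha\sigma(q^\alpha)$.

Reorder $\sd^+$ as $S$ followed by $T$. This multiplies $\omega(D)$ and the orientation of $\sigma(D)$ by the same sign $\theta$. Since $S\cup T$ and $S\cup C$ are spanning trees, \eqref{tree} gives a sign $\varepsilon$ such that $dx_S\wedge dx_T=\varepsilon\,dx_S\wedge dx_C$. We shall not need the value of either sign.

\smallskip
\emph{1. A face morphism and a residue morphism.} Put $\rho=\varepsilon\,\Res_C$. By \S\ref{standard}, the diagram
$$\begin{CD}
H(r) @>{\delta_S}>> H(X;C,\sd) @>>> H(D)\\
@V{\rho}VV @V{\rho}VV @V{\rho}VV\\
\Q(-k) @>{\delta_S}>> H(X_C;\varnothing,\sd)(-k) @>>> H(q)(-k)
\end{CD}$$
commutes. Its unlabelled arrows are restrictions, and its lower left corner is the twisted cohomology of the point $X_{C\cup S}$. Write $\iota$ for the composite of either row. The definition of $\varepsilon$ gives
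$$\theta\,\omega(D)=\frac{dx_S}{(2\pi i)^{n-k}\,x_{\overline C}}\wedge\frac{\varepsilon\,dx_C}{(2\pi i)^k\,x_C},\qquad
\omega(r)=\frac{\varepsilon\,dx_C}{(2\pi i)^k\,x_C}\bigg|_{X_S}.$$
Taking residues, we get
\begin{equation}\label{vs}
\rho(\theta\,v(D))=v(q),\qquad\rho(v(r))=1.
\end{equation}
Now apply Lemma \ref{stokes}(1) to $\sigma(D)$ and its face $\sigma(r)$, then to $\prod_\alpha\sigma(q^\alpha)$ and its vertex $X_{C\cup S}$. We get
\begin{equation}\label{phis}
\theta\,\varphi(D)\circ\iota=\varphi(r),\qquad\varphi(q)(\iota(1))=1.
\end{equation}

\smallskip
\emph{2. Dual bases.} Define
$$b_C=\iota(v(r))\in\gr_{2k}^WH(D),\qquad\beta_C=\varphi(q)\circ\rho\in(\gr_{2k}^WH(D))^\vee.$$
The diagram and the second identities of \eqref{vs} and \eqref{phis} give $\beta_C(b_C)=1$. Any other set $C'$ of $k$ chords contains a chord $c\notin C$. The classes in $H(X;C,\sd)$ are represented by forms with no pole along $X_c$, so $\Res_{C'}$ kills their images in $H(D)$. Hence $\beta_{C'}(b_C)=0$. The $\binom nk$ vectors $b_C$ are therefore linearly independent. By Proposition \ref{dimension} they form a basis, and the $\beta_C$ form the dual basis.

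\smallskip
\emph{3. The two factors.} Use these bases in \eqref{abstract}. As $\theta^2=1$, the term indexed by $C$ is
$$\bigl(H(D)(k),\ \theta\,v(D),\ \varphi(q)\circ\rho\bigr)\otimes\bigl(H(D),\ \iota(v(r)),\ \theta\,\varphi(D)\bigr).$$
Apply \eqref{relation} to $\rho$ on the left and to $\iota$ on the right. By the first identities of \eqref{vs} and \eqref{phis}, this term equals
$$(H(q),v(q),\varphi(q))\otimes(H(r),v(r),\varphi(r)),$$
which is $I^\HH(q_C(D))\otimes I^\HH(\rt_C(D))$.
\end{proof}

\subsection{The setting of mixed Tate motives}

Suppose that the decorations lie in a number field $K\subset\C$. The groups in the proof are then the Hodge realizations of mixed Tate motives over $K$ \cite[Proposition 3.6]{periods}. The maps $\iota$ and $\rho$ and the K\"unneth map come from morphisms of motives \cite[Appendix A]{df}. For a mixed Tate motive $N$, realization identifies $\mathrm{Hom}(\Q(-k),\gr_{2k}^WN)$ with the weight $2k$ graded piece of the Hodge structure of $N$. The framings, the identities \eqref{vs} and \eqref{phis}, and the dual bases involve only these graded pieces, so they carry over. Step 3 then proves \eqref{formula} in the fundamental Hopf algebra of mixed Tate motives over $K$, which is the version stated in \cite[\S5.4]{dupont}.

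\end{document}
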